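\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
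\newcommand{\cN}{\mathcal{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\spl}{sp}
\DeclareMathOperator{\spin}{spin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}

\title{Proper Maps, Bordism, and the $K$-Homology of Crossed Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact Lie group and $X$ a finite $G$-CW complex. We consider noncompact $\Spinc$ manifolds over $X$ that carry a vector bundle and an equivariant map to the Lie algebra of $G$. We prove that modulo direct sum, bundle modification and bordism they form the Kasparov group $KK_*(C^*(G,X),\C)$. For connected $G$ and $X$ a point, this is a corrected form of Song's description of the completed character ring. We also prove that every class is the quantization of a stable complex manifold with a proper map, assembled from finitely many models.
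\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper describes the $K$-homology of a crossed product by a compact Lie group in terms of geometric cycles. The problem comes from the quantization of noncompact manifolds, and was raised by Song \cite{So1}.

Let $G$ be a compact Lie group, not necessarily connected, and fix an invariant inner product on its Lie algebra $\g$. For a compact metrizable $G$-space $X$, let $C^*(G,X)$ be the crossed product of $C(X)$ by $G$, and put
\[ \cK_*(X)=KK_*(C^*(G,X),\C). \]
Transversally elliptic operators \cite{At} have their classes in this group \cite{Ju,Ka}. For a point we get the completed character ring $\hat R(G)=\Hom(R(G),\Z)$. The equivariant $K$-homology of $X$ is a different group, which is $R(G)$ for a point. It has a description in the manner of Baum and Douglas \cite{BD}.

\begin{theorem}[Baum, Oyono-Oyono, Schick, Walter \cite{BOSW}]
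For a finite $G$-CW complex $X$, the group $KK^G_*(C(X),\C)$ consists of closed $\Spinc$ $G$-manifolds over $X$ with a $G$-vector bundle, modulo direct sum, bordism and vector bundle modification.
\end{theorem}

To reach $\cK_*(X)$ one needs noncompact manifolds $M$, together with an equivariant map $\phi:M\to\g$. Write $\xi_M$ for the vector field generated by $\xi\in\g$, put $\phi_M(m)=\phi(m)_M(m)$, and let $M^\phi$ be the \emph{vanishing set} of $\phi_M$. When $M^\phi$ is compact, the Dirac operator deformed by $\phi_M$ has an index in $\hat R(G)$ \cite{Br}; for its $KK$-theoretic meaning see \cite{So2,LRS}. Ma and Zhang \cite{MZ}, Paradan \cite{Pa}, and Hochs and Song \cite{HS} extended this index to proper moment maps.

If $F$ is a $G$-vector bundle and $\xi\in\g_m$, then $\exp(t\xi)$ acts on $F_m$ as $e^{it\mu_F(\xi)}$ for a Hermitian operator $\mu_F(\xi)$. Song considered stable complex $M$ with a bundle $E$, such that $\phi$ is proper on $M^\phi$ and, for some constant $K$,
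\begin{equation}\label{song}
\|\mu_E(\xi)-\langle\phi(m),\xi\rangle\|\le K|\xi|\qquad(m\in M^\phi,\ \xi\in\g_m).
\end{equation}
(We absorb a factor $2\pi$ into $\phi$.) His main theorem \cite[Theorem 1.13]{So1} states that for connected $G$ such triples, up to a geometric equivalence, form the group $\hat R(G)$. He also announced that triples with a map to $X$ give $\cK_*(X)$. To our knowledge no proof of this has appeared. His method turns each cycle into a sum of closed ones, and this is impossible over a general $X$. For $X=G=S^1$, the group $\cK_0(X)=\Z$ is generated by $T^*S^1$, while $KK_0^G(C(X),\C)=0$.

We prove the announced result with the following definitions. All structures are equivariant. The components of a manifold have dimensions of the same parity, not necessarily bounded.

\begin{definition}\label{chain}
Let $M$ be a $\Spinc$ manifold, possibly with boundary, with spinor bundle $S$. Let $E$ be a vector bundle on $M$, and let $\phi:M\to\g$ and $f:M\to X$ be maps. For $m\in M^\phi$ and $R\in\R$ put
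\[ w(m)=\max\mu_S(\phi(m))+\min\mu_E(\phi(m)),\qquad Z_R=\{m\in M^\phi: w(m)\le R|\phi(m)|\}, \]
where $\max$ and $\min$ refer to eigenvalues and $\min\emptyset=+\infty$. We call $(M,E,\phi,f)$ a \emph{$K$-chain} over $X$ if
\begin{enumerate}[(i)]
\item every $Z_R$ is compact;
\item every connected component of $M^\phi$ is compact.
\end{enumerate}
A \emph{$K$-cycle} is a $K$-chain without boundary.
\end{definition}

Condition (i) is a one-sided form of \eqref{song}, akin to the $\Phi$-positivity of Paradan and Vergne \cite{PV}. By a stable complex structure we mean a complex structure on $TM\oplus\R^k$, with trivial action on $\R^k$. In that case $S$ contains a trivial line, so \eqref{song} gives $w\ge|\phi|^2-K|\phi|$, and Song's conditions imply (i). Condition (ii) is the conclusion of \cite[Theorem 3.1]{So1}. We make it part of the definition, and Lemma \ref{moment} shows that no class of Song's manifold cycles is lost in this way.

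\begin{definition}\label{rel}
Let $\hat K^G_*(X)$ be the set of $K$-cycles, graded by parity of dimension, modulo the following steps. Each step may be applied to an open and closed part of a cycle.
\begin{description}
\item[Direct sum] $(M,E\oplus E',\phi,f)\sim(M,E,\phi,f)\sqcup(M,E',\phi,f)$.
\item[Bundle modification] Let $P\to M$ be a principal bundle with compact structure group $H$. Let $N$ be a closed even-dimensional $\Spinc$ $H$-manifold with an $H$-bundle $F$, and suppose $\Index(N,F)=[U]$ for an $H$-module $U$. Then
\[ (M,\,E\otimes(P\times_HU),\phi,f)\sim(P\times_HN,\,E\otimes(P\times_HF),\phi,f), \]
provided both sides are $K$-cycles. The data $H,N,F$ may vary over a partition of $M$ into open sets.
\item[Bordism] If a $K$-chain has boundary $x\sqcup-y$, then $x\sim y$.
\end{description}
It is a group under disjoint union.
\end{definition}

\begin{remark}
In \cite{So1} the fibre $N$ carries no bundle $F$. Read literally, that relation is too weak. For trivial $G$ it preserves the number $\Index(M,\C^{\operatorname{rank}E})$. So $(\C\PP^1,\mathcal O(-1))$ would be a nonzero class of index zero.
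\end{remark}

Our main results are the following two theorems.

\begin{theorem}\label{main}
For every compact Lie group $G$ and every finite $G$-CW complex $X$, the deformed Dirac operator defines a natural isomorphism of $R(G)$-modules
\[ Q:\hat K^G_*(X)\longrightarrow KK_*(C^*(G,X),\C). \]
On a closed cycle, $Q$ is the class of the twisted Dirac operator.
\end{theorem}

In particular $\hat K^G_0(\mathrm{pt})=\hat R(G)$ and $\hat K^G_1(\mathrm{pt})=0$. For connected $G$, the Borel--Weil theorem shows that the inverse of $Q$ is given by sums of coadjoint orbits, as in \cite{So1}. The next theorem provides a substitute for these orbits over any $X$.

\begin{theorem}\label{models}
There are finitely many closed $G$-manifolds $Y_j$ over $X$, with abelian isotropy algebras of locally constant dimension, having the following property. Put
\[ \Gamma_j=\{(y,\gamma)\in Y_j\times\g:\gamma\perp\g_y\}. \]
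Every class in $\hat K^G_*(X)$ is represented by a countable disjoint union of cycles $(\Gamma_j,E,\phi,f)$, in which $\Gamma_j$ is stable complex, $\g_y$ acts on $E_y$ by a single weight $\chi(y)\in\g_y$, and $\phi(y,\gamma)=\chi(y)+\gamma$. On this union $\phi$ is proper and satisfies \eqref{song} with $K=0$.
\end{theorem}

\begin{remark}
Some finiteness of $X$ is necessary, although the announcement in \cite{So1} concerns all paracompact spaces. If $G$ is trivial and $X$ is a convergent sequence with its limit, then $\hat K_0^G(X)=\bigoplus_X\Z$ is countable, while $\cK_0(X)=\Hom(C(X,\Z),\Z)$ is not. We do not treat orbifold cycles. We also do not know whether Theorem \ref{main} survives if (ii) is dropped, or if \eqref{song} is imposed on all bordisms.
\end{remark}

The proof compares the two sides after truncating both at a finite weight $R$. Section \ref{s:compact} computes the truncated geometric groups as $K$-theory groups, and Section \ref{s:quant} constructs $Q$. Section \ref{s:alg} contains the commutative algebra needed to let $R$ tend to infinity. The truncated isomorphism is proved in Section \ref{s:trunc}, and the main theorems in Section \ref{s:main}.

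\section{Basic Properties of $K$-Cycles}

A chain has \emph{level $>R$} if $Z_R=\emptyset$. We put $Z_{-\infty}=\emptyset$. Write $x\sim_Ry$ if $x$ and $y$ are related by finitely many steps in which all chains have compact vanishing set and level $>R$. A disjoint union of $K$-chains whose levels tend to infinity is again a $K$-chain, and we write it as a sum.

\begin{lemma}[cf.\ {\cite[Theorem 2.4]{So1}}]\label{local}
A $K$-cycle is bordant, without lowering the level, to its restriction to any open neighborhood $O$ of $M^\phi$. Every $K$-cycle is bordant to a sum of cycles with compact vanishing set whose levels tend to infinity.
\end{lemma}

\begin{proof}
The bordism is $M\times[0,1]$ with $(M\setminus O)\times\{1\}$ removed. By (ii), the locally compact space $M^\phi/G$ is a countable disjoint union of compact open sets. Take disjoint neighborhoods of their preimages. By (i), each $Z_R$ meets only finitely many of them.
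\end{proof}

\begin{lemma}\label{swindle}
If $x_k\sim_{R_k}0$ and $R_k\to\infty$, then $\sum_kx_k\sim0$.
\end{lemma}

\begin{proof}
Let $x_k=z_{k,0},z_{k,1},\dots,z_{k,n_k}=\emptyset$ be the successive cycles. Adding boundaries of cylinders gives $\sum_kx_k\sim\sum_{k,j}(z_{k,j-1}-z_{k,j})$. Sort the terms by the type of step relating $z_{k,j-1}$ to $z_{k,j}$. All steps of one type can be made at once, since their levels tend to infinity. After that each term bounds a cylinder.
\end{proof}

Song reduces his cycles to line bundles by passing to the flag bundle. For these, condition (ii) can always be arranged.

\begin{lemma}\label{moment}
Let $E$ be a line bundle, and let $\phi$ be proper on $M^\phi$ and satisfy \eqref{song}. Then $\phi$ is homotopic, through a map on $M\times[0,1]$ with the same two properties, to the moment map of a connection on $E$. The resulting cycle satisfies \textup{(ii)}.
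\end{lemma}

\begin{proof}
Let $\mu$ be the moment map of some connection, and let $\pi_m$ be the projection onto $\g_m$. Choose a closed neighborhood $C$ of $M^\phi$ on which $\phi$ is proper, $|\pi_m(\phi-\mu)|\le K+1$, and $\langle\mu,\phi\rangle\ge|\phi|^2-K|\phi|-1$. Define $\psi:M\to\g$ by $\langle\psi,\xi\rangle=\langle\phi_M,\xi_M\rangle$. For an invariant function $\tau\ge0$, the map $\mu+\tau\psi$ is again a moment map. Put $\phi_s=(1-s)\phi+s(\mu+\tau\psi)$. If $\tau$ is large enough, then $\langle(\phi_s)_M,\phi_M\rangle=\langle\psi,\phi_s\rangle>0$ outside $C$. On $C$ we have $|\pi_m(\phi_s-\mu)|\le K+1$ and $\langle\phi_s,\phi\rangle\ge|\phi|^2-K|\phi|-1$. This gives \eqref{song} and properness.

The vanishing set of the moment map $\phi_1$ consists of critical points of $|\phi_1|^2$. By Sard's theorem $|\phi_1|$ is constant on its components, so they are compact.
\end{proof}

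\section{$K$-Cycles with Compact Vanishing Set}\label{s:compact}

In this section we allow complexes of bundles as coefficients, as in \cite{Ja,EM}. This makes the groups computable. At the end we return to vector bundles.

\subsection{Complexes}
A \emph{complex} over $X$ is a tuple $x=(M,E,\sigma,\phi,f)$, where $M$ has no boundary, $E=E^+\oplus E^-$ is graded, and $\sigma$ is an odd self-adjoint endomorphism of $E$. It is \emph{acyclic} if $\sigma$ is invertible. Define $w$ and $Z_R$ as before, with $\ker\sigma_m$ in place of $E_m$. The \emph{support} is $Z_\infty=\{m\in M^\phi:\ker\sigma_m\ne0\}$.

The operators $\mu_S(\phi)$ and $\mu_E(\phi)$ are continuous on $M^\phi$, and $\ker\sigma$ is upper semicontinuous. So the sets $Z_R$ are closed, also in families. In particular, missing a given compact set is an open condition on $(\sigma,\phi)$. We may therefore allow continuous data, and smooth them when convenient.

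Let $W\to M$ be a $\Spinc$ bundle of even rank. The \emph{Thom modification} of $x$ is the complex
\[ x^W=(W,\,E\hot S_W^*,\,\sigma+\kappa,\,\phi,\,f) \]
on the total space of $W$. Here $\kappa(y)$ is self-adjoint Clifford multiplication by $y\in W$. We normalize it so that on $S_W\hot S_W^*=\Lambda W_\C$ we have $c(y)=y\wedge-\,\iota_y$ and $\kappa(y)=y\wedge+\,\iota_y$. For complex $W$ this is the Koszul complex. Since $\max\mu_{S_W}+\min\mu_{S_W^*}=0$, we have $Z_R(x^W)=Z_R(x)$.

\begin{definition}
For $-\infty\le r<R\le\infty$, let $K^{r,R}_*(X)$ be the group of complexes with $Z_r$ empty and $Z_R$ compact, modulo
\begin{itemize}
\item restriction to a neighborhood of $Z_R$;
\item homotopy of $(\sigma,\phi,f)$, with the same conditions on $M\times[0,1]$;
\item the direct sum relation;
\item Thom modification.
\end{itemize}
The inverse is obtained by reversing the grading. We abbreviate $K^{\le R}=K^{-\infty,R}$, $K^{>R}=K^{R,\infty}$ and $K^c=K^{-\infty,\infty}$.
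\end{definition}

A $K$-cycle is a complex with $E^-=0$, so it has a class in every $K^{\le R}_*(X)$.

\begin{lemma}\label{relhold}
\begin{enumerate}[\rm(a)]
\item The boundary of a chain with $Z_r$ empty and $Z_R$ compact is zero in $K^{r,R}$.
\item If $M^\phi$ is compact, the two sides of a bundle modification agree in $K^c$.
\item Equivalent $K$-cycles agree in every $K^{\le R}$ with $R<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Attach an exterior collar to the chain. Let $\varrho$ be an invariant function that is positive inside, negative outside, and equal to the collar coordinate near the boundary. On the product with $\R\ni v$, tensor $E$ with the Koszul complex of $\varrho-s+iv$. For $s=0$ this represents the Thom modification of the boundary by $\C$. For $s$ greater than the maximum of $\varrho$ on $Z_R$, its set $Z_R$ is empty.

(b) Embed $N$ in a complex $H$-module $V$, with normal bundle $\nu$. By the Atiyah--Singer theorem, $(N,F)^\nu$ and the Bott complex of $V$ tensored with $U$ have the same class in $K_H(V)$. So they are related by restrictions, homotopies and the addition of acyclic complexes. Form the associated bundles with $P$ and tensor with $E$.

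(c) Only bundle modification needs an argument. Split $M^\phi$ into compact pieces as in Lemma \ref{local} and apply (b) to each. On either side, only finitely many pieces have nonempty $Z_R$.
\end{proof}

\subsection{Normal form}
Let $X$ be a $\Spinc$ manifold of pure dimension. For a complex $G$-module $V$ put $\Omega_V=X\times\g_\C\times V$. Let $f$ be the first projection and $\phi$ the real part of the second.

Up to stabilization, the crossed product of $C_0(\Omega_V)$ is the closure of the union of the algebras $C_0(\Omega_V,\End U)^G$, where $U$ runs over finite-dimensional $G$-modules. Its irreducible representations correspond to the orbits of pairs $(z,\tau)$ with $\tau\in\widehat{G_z}$. Over the vanishing set, the maps $z\mapsto\exp(s\phi(z))$ are central multipliers. Hence the scalar $\mu_\tau(\phi(z))$ is a continuous function on that part of the spectrum, and the set
\[ \cF_R=\{(z,\tau):z\in\Omega_V^\phi,\ \max\mu_S(\phi(z))+\mu_\tau(\phi(z))\le R|\phi(z)|\} \]
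is closed. Let $\cF_{-\infty}=\emptyset$, and let $\cF_\infty$ consist of all pairs with $z\in\Omega_V^\phi$. Let $\cA^{r,R}_V$ be the subquotient with spectrum $\cF_R\setminus\cF_r$.

Passing to $\Omega_{V\oplus V'}$ and tensoring with $S^*_{V'}$ does not lower the left side of the inequality. So the Bott element induces maps $K_*(\cA_V^{r,R})\to K_*(\cA^{r,R}_{V\oplus V'})$, compatible with the exact sequences of ideals.

\begin{proposition}\label{normal}
There is an isomorphism
\[ K^{r,R}_p(X)\cong\varinjlim_VK_{p-\dim X}(\cA_V^{r,R}), \]
natural in $r$, $R$ and open inclusions. If $x$ represents zero, there is a bundle $W$ near $Z_R$ such that the sum of $x^W$ and an acyclic complex is joined to the empty complex by restrictions and homotopies.
\end{proposition}

\begin{proof}
Restrict $x$ to a relatively compact neighborhood of $Z_R$. Embed this in $\Omega=\Omega_V\times\R^j$, with $j\in\{0,1\}$ and even codimension, by a map whose components in $X$ and $\g$ are $f$ and $\phi$. Let $\nu$ be the normal bundle. After a homotopy of $(\phi,f)$ that is constant on the zero section, $x^\nu$ is a complex on an open set $O\subset\Omega$ with the standard $\phi$ and $f$.

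Its operator is invertible in the representation $(z,\tau)$ exactly when $\tau$ does not occur in its kernel at $z$. So it is invertible on $\cF_r$, and on $\cF_R$ outside a compact set. It therefore has a Fredholm index in $K_j(\cA^{r,R}_V)$. Two embeddings $(f,\phi,e_0)$ and $(f,\phi,e_1)$ are isotopic through $(f,\phi,e_0\cos\vartheta,e_1\sin\vartheta)$, and Thom modifications compose. Hence the class in the limit depends only on the class of $x$.

For the converse, let $b\in C_c(\Omega\times\R,\End U)^G$ have norm less than $1$ on $\cF_r$, and let $1+b$ be invertible on $\cF_R$. Define a complex on $\Omega\times\R\times(0,1)$ by
\[ y(b)=(U\xrightarrow{\ 1+vb\ }U),\qquad v\in(0,1). \]
Lift invertible elements of the unitized subquotient and approximate the lifts. In this way every class in $K_1(\cA_V^{r,R}\otimes C_0(\R^{j+1}))$ is given by some $1+b$. Likewise every homotopy of such elements gives a homotopy of the complexes $y(b)$, after enlarging $U$, which adds an acyclic summand. The index of $y(b)$ is the class of $1+b$ under suspension. So our map is onto. The remaining claims follow once we join $x^{\nu\oplus\C}$ to some $y(b)$.

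Write $x^\nu=(O,E,\sigma)$, and let $\epsilon$ be the grading. Then $x^{\nu\oplus\C}$ is the complex $a+iv:E\to E$ on $O\times\R^2$, where $a=\sigma+u\epsilon$. Let $g:\R\to S^1$ wind monotonically once around the circle on $[-\delta,\delta]$, with $g(0)=-1$ and $g=1$ elsewhere. Let $\chi$ be a cutoff function on $O\times\R$ that equals $1$ near $Z_R\times\{0\}$. For small $\delta$, the element $b=\chi(g(a)-1)$ vanishes on $\cF_r$, and $1+b$ is unitary on $\cF_R$.

Choose the direction of $g$ so that the scalar functions $1-v+vg(a)$ and $a+i(v-\frac12)$ of $(a,v)\in\R\times(0,1)$ have the same degree at their only zero $(0,\frac12)$. They are then homotopic through functions with no other zero. Functional calculus turns this into a homotopy of complexes where $\chi=1$. Finally embed $E$ in a trivial bundle $U$ over the support of $\chi$, and extend $b$ by zero.
\end{proof}

\begin{corollary}\label{exact}
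\begin{enumerate}[\rm(a)]
\item For a $\Spinc$ manifold $X$ there is an exact sequence, natural in $R$,
\[ K^c_{p+1}(X)\to K^{\le R}_{p+1}(X)\xrightarrow{\partial}K_p^{>R}(X)\to K_p^c(X)\to K_p^{\le R}(X). \]
\item For such $X$, the product of cycles gives $K_*^{\le R}(X\times S^j)\cong K_*^{\le R}(X)\otimes K_*(S^j)$.
\item The reduced groups of $K^{\le R}$ take cofibre sequences of pointed finite $G$-CW complexes to exact sequences.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (b) are properties of the algebras $\cA_V^{r,R}$. If a $\Spinc$ manifold is covered by two open sets, these algebras also give a Mayer--Vietoris sequence. A finite $G$-CW complex is a retract of an open subset of a complex $G$-module, and we can pull back open covers by the retraction. So for any open cover $O_1\cup O_2$ of such a complex, the sequence
\[ K^{\le R}(O_1\cap O_2)\to K^{\le R}(O_1)\oplus K^{\le R}(O_2)\to K^{\le R}(O_1\cup O_2) \]
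is exact. Applying this to a mapping cone gives (c).
\end{proof}

\subsection{Return to vector bundles}
A complex of level $>R$ may contain low weights on which $\sigma$ is invertible. We remove them by a geometric form of the transfer for a projective bundle; compare \cite{Se2}.

\begin{proposition}\label{honest}
Let $-\infty\le R<\infty$.
\begin{enumerate}[\rm(a)]
\item Every class in $K^{>R}_*(X)$ has the same image in $K^c_*(X)$ as a $K$-cycle of level $>R$ with compact vanishing set.
\item If such a $K$-cycle $x$ is zero in $K_*^{>R}(X)$, then $x\sim_R0$.
\end{enumerate}
\end{proposition}

\begin{proof}
All complexes in this proof have compact support and level $>R$. Call a complex \emph{strict} if the inequality $w>R|\phi|$ holds on its support with all of $E_m$ in place of $\ker\sigma_m$. After a restriction it then holds on all of $M^\phi$. For $R=-\infty$ every complex is strict.

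\emph{Step 1: clutching.} Let $x$ be strict. Choose an invariant function $g$ with regular value $0$, such that $\{g\ge0\}$ is compact and $g>0$ on the support. Put
\[ \hat M=\{(m,u)\in M\times\R:u^2=g(m)\}\setminus\{(m,0):\ker\sigma_m\ne0\}. \]
The removed set misses the vanishing set, so $\hat M^\phi$ is compact. Let $E_\sigma$ be $E^+$ on $u\ge0$ and $E^-$ on $u\le0$, glued by $\sigma$. Then $\cl(x)=(\hat M,E_\sigma,\phi,f)$ is a $K$-cycle of level $>R$. The same construction over $M\times[0,1]$ shows that its bordism class is independent of $g$, and is unchanged by restrictions and strict homotopies. Also $\cl$ respects direct sums, and $\cl(x)\sim_Rx$ when $x$ is a $K$-cycle.

On $\hat M$ consider the complex $E_\sigma\to E^-$ given by $\sigma$ on the upper half and by the identity on the lower half. It restricts to $x$ near its support, and its differential can be deformed to zero. Thus:
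\begin{itemize}
\item[$(*)$] $x$ is joined, by restrictions and strict homotopies over $M$, to a complex with $\sigma=0$ and compact vanishing set.
\end{itemize}
Since $(\hat M,E^-)$ bounds an open subset of $\{u^2\le g\}$, it also follows that $x=\cl(x)$ in $K^{>R}$.

Next we claim that $\cl(x^W)\sim_R\cl(x)$. By $(*)$ and additivity we may assume that $x$ is a $K$-cycle. Near the vanishing set, $\cl(x^W)$ is then the sphere bundle of $W\oplus\R$ with the Bott bundle, whose index along the fibre is $1$. This is a bundle modification of $x$.

\emph{Step 2: splitting.} Let $x$ be any complex, with grading $\epsilon$, and let $\ell$ be the tautological line on $\PP(E)$. On $\PP(E)\times\C$, with coordinate $u+iv$ on $\C$, let $\spl(x)$ be the tensor product of $\ell$ with the Koszul complex of the section
\[ s=(\sigma+u\epsilon+iv)|_\ell\ \in\ \Hom(\ell,E). \]
Since $(\sigma+u\epsilon)^2=\sigma^2+u^2$, this section vanishes exactly where $u=v=0$ and $\ell\subset\ker\sigma$. The vertical tangent bundle is isomorphic to $\Hom(\ell,E)$. So at such a point $w$ equals $\max\mu_S(\phi)+\mu_\ell(\phi)$, and $\spl(x)$ is strict.

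The construction respects restrictions and homotopies. Suppose we add an acyclic summand $(E_1,\sigma_1)$ to $x$. On the normal bundle $\Hom(\ell,E_1)$ of $\PP(E)$, the new component of $s$ is the linear isomorphism $\sigma_1+u\epsilon+iv$. So near its support $\spl(x)$ changes by a Thom modification. By Step 1, the class of $\cl\spl(x)$ under $\sim_R$ is unchanged by restrictions, homotopies and acyclic summands.

\emph{Step 3: if $x$ is strict, then $\cl\spl(x)\sim_R\cl(x)$.} By $(*)$ we may assume $\sigma=0$. Deform $s$ linearly to $(1+u\epsilon+iv)|_\ell$, which is a strict homotopy. The zero set becomes $\PP(E^+)\times\{-1\}\,\sqcup\,\PP(E^-)\times\{1\}$. Let $\mathcal T$ be the vertical tangent bundle of $\PP(E^\pm)$. Near the first piece we obtain a Thom modification of $(\PP(E^+),\ell\otimes\Lambda\mathcal T^*,0)$. Near the second we obtain the same for $E^-$ with the opposite sign, because $1-u+iv$ reverses orientation. By the Atiyah--Bott formula,
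\[ \sum_k(-1)^k\Index(\C\PP^{n-1},\ell\otimes\Lambda^k\mathcal T^*)=[\C^n]\in R(U(n)). \]
So the two pieces are bundle modifications of $(M,E^+)$ and $-(M,E^-)$, with fibre $\C\PP^{n-1}\sqcup-\C\PP^{n-1}$.

\emph{Conclusion.} For (a), the cycle $\cl\spl(y)$ has level $>R$. It equals $y$ in $K^c$, by Steps 1 and 3 for $R=-\infty$ and Lemma \ref{relhold}. For (b), take $W$ from Proposition \ref{normal}. Then
\[ x\sim_R\cl(x^W)\sim_R\cl\spl(x^W)\sim_R0.\qedhere \]
\end{proof}

\section{Quantization Map}\label{s:quant}

For a finite-dimensional $G$-module $U$ put
\[ B_U(X)=C(X,\End U)^G,\qquad\|U\|=\sup_{|\xi|\le1}\|\mu_U(\xi)\|. \]
Let $U_R\subset L^2(G)$ be the sum of the isotypic components of norm at most $R$. The algebras $B_{U_R}(X)$ are corners of $C^*(G,X)$ with dense union. We write
\[ \cK^R_*(X)=KK_*(B_{U_R}(X),\C). \]
Let $\|\cdot\|_1$ denote the trace norm of a real linear map, and put $c_G=\sup_{|\xi|\le1}\|\ad\xi\|_1$.

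Given a complex, let $D$ be the Dirac operator on $S\hot E\otimes U$, with $c(v)^2=-|v|^2$. In odd dimensions we use its Clifford-linear version. For $\varepsilon>0$ put
\[ D_t=D+t\Phi,\qquad\Phi=ic(\phi_M)+\varepsilon\sigma. \]
The next estimate is of the type introduced by Tian and Zhang \cite{TZ}; see also \cite{MZ,HS}. Here $\phi$ need not be a moment map.

\begin{lemma}\label{estimate}
Let $R\ge\|U\|+c_G$, and let $C$ be a compact invariant set disjoint from $Z_R$. For every sufficiently small $\varepsilon$ there is $c>0$ such that
\[ \|D_ts\|^2\ge ct\|s\|^2 \]
for large $t$ and all invariant sections $s$ supported in $C$. The constants are locally uniform in families.
\end{lemma}

\begin{proof}
On invariant sections $\nabla_{\phi_M}=i\mu(\phi)$, where $\mu$ is the moment of the connection on $S\hot E\otimes U$. Hence on such sections $D\Phi+\Phi D$ is the endomorphism
\[ \Theta_0=2\mu(\phi)+i\sum_jc(e_j)c(\nabla_j\phi_M)+\varepsilon c(\nabla\sigma). \]
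Let $O$ be an endomorphism of $TM$ of norm at most $1-\delta$. Integration by parts gives
\[ t\int\dv(O\phi_M)|s|^2\le\|\nabla s\|^2+(1-\delta)^2t^2\big\||\phi_M|s\big\|^2. \]
We have $\Phi^2=|\phi_M|^2+\varepsilon^2\sigma^2$. With the Lichnerowicz formula it follows that
\[ \|D_ts\|^2\ge t\langle(\Theta+\delta t\Phi^2)s,s\rangle-\mathrm{const}\,\|s\|^2,\qquad\Theta=\operatorname{Re}\Theta_0+\dv(O\phi_M). \]
By compactness it suffices to make $\Theta$ positive on $\ker\Phi_m$ for all $m\in C\cap Z_\infty$.

At such a point put $\beta=\phi(m)$, $A=\nabla\beta_M$ and $B=\nabla\phi_M$. Then $B=A+P$, where $P$ is the composite of $d\phi:T_mM\to\g$ with the infinitesimal action $\g\to T_mM$. We have $\dv(O\phi_M)=\tr(OB)$. Using a partition of unity and a small $\delta$, we can make this uniformly as close to $\|B\|_1$ as we wish.

For a skew map $A'$ put $\spin(A')=\frac14\sum_jc(e_j)c(A'e_j)$. This has norm $\frac14\|A'\|_1$. We have $\mu_S(\beta)=l-i\spin(A)$ for a scalar $l$, so $\max\mu_S(\beta)=l+\frac14\|A\|_1$. Since $B-B^{\mathsf T}-A=B-P^{\mathsf T}$,
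\[ \operatorname{Re}\Theta_0=2l+2\mu_{E\otimes U}(\beta)+2i\spin(B-P^{\mathsf T})+O(\varepsilon). \]
The third term is at least $-\frac12(\|B\|_1+\|P\|_1)$.

The map $P$ commutes with $A$. So $Y=\im P+\im P^{\mathsf T}$ is invariant under both maps, and $P=0$ on $Y^\perp$. As a module over $\exp(\R\beta)$, the space $Y$ is a subquotient of $\g\oplus\g$. Therefore
\[ \|B\|_1-\|P\|_1\ge\|A\|_1-2\|A|_Y\|_1\ge\|A\|_1-4c_G|\beta|. \]
Up to an arbitrarily small error we obtain $\Theta\ge2\big(w(m)-(\|U\|+c_G)|\beta|\big)$ on $\ker\Phi_m$. The right side has a positive lower bound on $C\cap Z_\infty$.
\end{proof}

Suppose now that $Z_R$ is compact. Choose an invariant cutoff function $\chi$ equal to $1$ near $Z_R$. By doubling, extend the data from a neighborhood of its support to a closed manifold. The algebra $B_U(X)$ acts through $f$ on invariant $L^2$-sections. Put $\cD_t=t^{-1/4}D_t$. For $g\in C_0(\R)$ and small $\varepsilon$, the following hold in norm as $t\to\infty$.
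\begin{enumerate}
\item $g(\cD_t)$ asymptotically commutes with continuous invariant sections of $\End U$.
\item $\psi g(\cD_t)\to0$ if $\psi$ is an invariant function supported in $\operatorname{supp}\chi\setminus Z_R$.
\item If $D'_t-D_t$ is bounded uniformly in $t$ near $\operatorname{supp}\chi$, then $\chi g(\cD_t)-g(\cD'_t)\chi\to0$. Here $D'_t$ may live on another complete extension.
\end{enumerate}
It is enough to check these for resolvents. Then (1) and (3) follow from the resolvent identity, and (2) follows from Lemma \ref{estimate}.

By (1) and (2), the maps $g\otimes a\mapsto\chi g(\cD_t)a$ form a graded asymptotic morphism from $C_0(\R)\hot B_U(X)$ to the compact operators. Since $B_U(X)$ is nuclear, it defines a class \cite{HG}
\[ Q_U(x)\in KK_*(B_U(X),\C). \]
By (2), (3) and the uniformity in Lemma \ref{estimate}, this class is independent of all choices. For the same reasons it is invariant under restriction and homotopy, and it is clearly additive. To treat Thom modification we use the next lemma.

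\begin{lemma}\label{thom}
Let $M$ be closed, and let $W\to M$ be a Euclidean bundle with connection. On $S\hot E\otimes U\hot\Lambda W_\C$ over $W$ consider
\[ D^W_t=D_H+D_V+t\big(ic(\phi_W)+\varepsilon\sigma+\varepsilon'\kappa\big),\qquad\varepsilon'>0, \]
where $D_H$ and $D_V$ are the horizontal and vertical Dirac operators. There are $B_U(X)$-linear isometries $J_t$, whose ranges concentrate at the zero section, such that $g(t^{-1/4}D^W_t)-J_tg(\cD_t)J_t^*\to0$.
\end{lemma}

\begin{proof}
The vertical part of $\phi_W$ is $Ay$ for a skew endomorphism $A$ of $W$. After rescaling the fibres by $\sqrt t$, we have
\[ D^W_t=(D_H+t\Phi)+\sqrt t\,L,\qquad L=D_V+ic(Ay)+\varepsilon'\kappa(y). \]
The fibrewise operator $L$ is globally elliptic in Shubin's sense. It has discrete spectrum and Schwartz eigenfunctions, and $\|\,|y|s\|\le\mathrm{const}\,(\|s\|+\|Ls\|)$.

On a plane rotated by $A$ we have $L=q+q^*$. Up to constants, $q$ is the Koszul differential of the commuting operators $\partial_{\bar z}+az$ and $z$, for some real $a$. Up to isomorphism this complex depends only on the span of the two operators, and hence not on $a$. So $\ker L$ is one-dimensional and even, as for the harmonic oscillator. Scaling $A$ to zero shows that the kernels form the trivial equivariant line bundle. This defines $J_t$ and the projection $p=J_tJ_t^*$.

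The projection $p$ commutes with $\Phi$ and has bounded commutator with $D_H$. The compression of $D^W_t$ to its range is $D_t$, up to a bounded term. The anticommutator of $D_H+t\Phi$ with $L$ is an endomorphism, linear in $y$ and independent of $t$. So for $s$ in the range of $1-p$ and large $t$,
\[ \|D^W_ts\|^2\ge t\|Ls\|^2-\mathrm{const}\,\sqrt t\,\|s\|(\|s\|+\|Ls\|)\ge ct\|s\|^2. \]
The resolvent identity finishes the proof.
\end{proof}

Taking $\varepsilon'=\varepsilon$ and using (3), we get $Q_U(x^W)=Q_U(x)$. With $U=U_R$ we have therefore defined natural maps
\begin{equation}\label{QR}
Q:K_*^{\le R+c_G}(X)\longrightarrow\cK^R_*(X),
\end{equation}
compatible as $R$ varies. Three further properties are immediate from the formula for $D_t$. The map $Q$ commutes with products by closed $\Spinc$ manifolds with trivial action. The class $Q_U(x\otimes V)$ is the pullback of $Q_{U\otimes V}(x)$ by $a\mapsto a\otimes1$. For closed $M$ we may deform $\phi$ to $0$, so $Q$ is the class of $D$.

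\section{$K$-Homology of the Crossed Product}\label{s:alg}

We use the Green--Julg isomorphism $K_*(C^*(G,X))\cong K_G^*(X)$, and the universal coefficient theorem \cite{RS}:
\[ 0\to\Ext(K_G^{*+1}(X),\Z)\to\cK_*(X)\to\Hom(K^*_G(X),\Z)\to0. \]
Closed $G$-manifolds, products of finite $G$-CW complexes, and their restrictions to closed subgroups all have the homotopy type of finite equivariant complexes \cite{Il}.

\begin{proposition}\label{algebra}
Let $T$ be a torus and $X$ a finite $T$-CW complex.
\begin{enumerate}[\rm(a)]
\item The torsion subgroup of $K_T^*(X)$ has bounded exponent, and the quotient by it is free abelian.
\item There are finitely many subtori $H_j$, finite $T/H_j$-CW complexes $Y_j$ with finite isotropy groups, and a map $Y=\bigsqcup Y_j\to X$ such that $\cK_*(Y)\to\cK_*(X)$ is onto.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\sR=R(T)$ and $\sN(X)=K_T^*(X)$. Let $\sL(X)$ be $\sN(X)$ modulo $\Z$-torsion. These are finitely generated modules over the Noetherian ring $\sR$. For a subgroup $H$ let $I_H$ be the kernel of $\sR\to R(H)$. We use two known theorems.

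\emph{Localization} \cite{Se1}. Given a prime $\p\subset\sR$, let $H$ be the common kernel of the characters congruent to $1$ modulo $\p$. Let $H_0$ be its identity component, and put $T'=T/H_0$, $\sR'=R(T')$ and $\p'=\p\cap\sR'$. Then $\sR$ is a Laurent polynomial ring over $\sR'$. The prime $\p'$ contains the ideal of the finite subgroup $H/H_0$, and
\begin{equation}\label{loc}
\sN(X)_\p=\big(K_{T'}^*(X^{H_0})\otimes_{\sR'}\sR\big)_\p.
\end{equation}

\emph{Completion} \cite{AHJM}. Let $I$ run over the finite products of ideals $I_H$ with $H$ finite. Let $\mathcal E$ run over the finite subcomplexes of the universal space for the family of finite subgroups. Then $\{\sN(X)/I\sN(X)\}\to\{\sN(X\times\mathcal E)\}$ is a pro-isomorphism. In particular, each map $\sN(X)\to\sN(X)/I\sN(X)$ factors through some $\sN(X\times\mathcal E)$.

(a) The torsion is a finitely generated $\sR$-module, so its exponent is bounded. Let $\q$ be an associated prime of $\sL=\sL(X)$. By \eqref{loc} we have $\q=\q'\sR$. The ring $\sR'/\q'$ is a domain of characteristic zero, and a quotient of the character ring of a finite abelian group. Hence
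\begin{equation}\label{ass}
\sR/\q\cong\Z[\zeta][t_1^{\pm1},\dots,t_d^{\pm1}]
\end{equation}
for a root of unity $\zeta$. If $\q$ is maximal among the associated primes, the submodule $\sL_1$ killed by $\q$ is torsion-free over $\sR/\q$. So it embeds in a free $\sR/\q$-module and is free abelian. Generators of $\q$ embed $\sL/\sL_1$ in a power of $\sL$, so this quotient has no new associated primes. By Noetherian induction $\sL$ is free abelian.

(b) For $Y\to X$ of the stated kind, put
\[ \cN_1=\ker\big(\sN(X)\to\sN(Y)\big),\qquad\cN_2=\ker\big(\sL(X)\otimes\Q/\Z\to\sL(Y)\otimes\Q/\Z\big). \]
If $\cN_1=0$, then $\cN_2$ is the torsion subgroup of $\sL(Y)/\sL(X)$, so it is finitely generated over $\sR$. Both modules shrink when we add components to $Y$. Starting from $Y=\emptyset$, we shall make first $\cN_1$ and then $\cN_2$ vanish. By Noetherian induction on the support, it suffices to make $\cN_i$ vanish at a given minimal prime $\p$ of its support.

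By \eqref{loc} and faithful flatness we may replace $(T,X,Y,\p)$ by $(T',X^{H_0},Y^{H_0},\p')$. Thus we may assume that $\p\supset I_H$ with $H$ finite, and that $(\cN_i)_\p$ has finite length. It remains to lower this length by adding a component $X\times\mathcal E$.

For $\cN_1$, a nonzero element of $\sN(X)_\p$ survives modulo some power of $I_H$, by Krull's intersection theorem. So it survives in some $\sN(X\times\mathcal E)_\p$.

For $\cN_2$, the ideal $\p$ contains a prime number $q$, and so is maximal. Take a nonzero element $y\otimes\frac1q$ of $(\cN_2)_\p$, so that $y\notin q\sL_\p$. Let $\hat\sL$ and $\hat\sR$ be the $\p$-adic completions, and put
\[ \sL_I=\ker\big(\hat\sL\to(\hat\sL/I\hat\sL)\otimes\Q\big). \]
We claim that $\sL_\infty=\bigcap_I\sL_I$ is zero. Otherwise it has an associated prime. Since the rings \eqref{ass} are regular, this prime is $\q\hat\sR$ for an associated prime $\q\subset\p$ of $\sL$. Lift the images of the $t_i$ in the finite field $\sR/\p$ to roots of unity. This gives a prime $\n$ with $\q\subset\n\subset\p$, such that $\sR/\n$ is a ring of cyclotomic integers. Then $\n$ contains the ideal of a finite cyclic subgroup. Also $\hat\n=\n\hat\sR$ is prime, and contains no nonzero integer. So the localization of $\sL_\infty$ at $\hat\n$ is nonzero and lies in $\bigcap_k\hat\n^k\hat\sL_{\hat\n}$. This contradicts Krull's theorem and proves the claim.

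Choose $k$ with $y\notin q\hat\sL+\p^k\hat\sL$. Chevalley's lemma says that a decreasing sequence of submodules of $\hat\sL$ with zero intersection eventually lies in $\p^k\hat\sL$. So $y\notin q\hat\sL+\sL_I$ for some $I$. By the completion theorem, $y$ is not divisible by $q$ in $\sL(X\times\mathcal E)_\p$ for some $\mathcal E$. This lowers the length.

Now let $\cN_1=\cN_2=0$. Then $\sL(Y)/\sL(X)$ is the quotient of $\sN(Y)/\sN(X)$ by its torsion. The latter group embeds in the $K$-theory of the mapping cone, so $\sL(Y)/\sL(X)$ is free by (a). Hence $\sN(X)\to\sN(Y)$ induces surjections on both $\Hom(\cdot,\Z)$ and $\Ext(\cdot,\Z)$. The universal coefficient theorem gives (b).
\end{proof}

For general $G$, fix an embedding $G\subset U(n)$ and a maximal torus $T\subset U(n)$, and put $\F=U(n)/T$. The Dolbeault operator of $\F$ has index $1$, so $C(X)\to C(X\times\F)$ is split injective in $KK^G$.

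\begin{corollary}\label{ML}
For a finite $G$-CW complex $X$, the tower $\cK^R_*(X)$ is Mittag-Leffler, and $\cK_*(X)=\varprojlim_R\cK_*^R(X)$.
\end{corollary}

\begin{proof}
The group $K_G^*(X)$ embeds in $K_G^*(X\times\F)=K_T^*(U(n)\times_GX)$. By Proposition \ref{algebra}(a) it is a direct sum of cyclic groups, and so an increasing union of finitely generated direct summands. It is also the direct limit of the groups $K_*(B_{U_R}(X))$, which are finitely generated by induction on cells. These two direct systems are therefore ind-isomorphic. Hence the $\Hom$ and $\Ext$ terms of the universal coefficient sequence for $\cK^R_*(X)$ form Mittag-Leffler towers. So does $\cK^R_*(X)$, and we conclude by the Milnor sequence \cite{RS}.
\end{proof}

By Lemma \ref{relhold}(c) and Corollary \ref{ML}, the maps \eqref{QR} define a natural homomorphism of $R(G)$-modules $Q:\hat K^G_*(X)\to\cK_*(X)$.

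\section{The Truncated Isomorphism}\label{s:trunc}

\begin{theorem}\label{pro}
For every finite $G$-CW complex $X$, the map $Q:\{K_*^{\le R}(X)\}_R\to\{\cK^R_*(X)\}_R$ is an isomorphism of pro-groups.
\end{theorem}

Call $X$ \emph{good} if this holds, using reduced groups when $X$ is pointed. Goodness passes to homotopy retracts. Every finite complex is a retract of a closed stable complex manifold, namely the double of a compact neighborhood in a complex $G$-module \cite{BOSW}. By Corollary \ref{exact}(b), a closed $\Spinc$ manifold $X$ is good if and only if $\Sigma^jX_+$ is good, for any given $j\ge1$. Both sides are exact on Puppe sequences, and the five lemma holds for pro-groups.

\subsection{Torus Case}
Let $G=T$ be a torus.

\begin{lemma}\label{Vind}
For a $\Spinc$ manifold $X$ and $R<\infty$, the maps $K_*(\cA_0^{-\infty,R})\to K_*(\cA_V^{-\infty,R})$ are isomorphisms.
\end{lemma}

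\begin{proof}
It suffices to add one weight space $\C_\alpha$ to $V$. By the five lemma we may treat the parts $\alpha(\phi)=0$, $\alpha(\phi)>0$ and $\alpha(\phi)<0$ separately.

On the first part, the vanishing set is multiplied by $\C_\alpha$. The Bott and Dirac elements of $\C_\alpha$, and the homotopies showing that they are inverse, are pulled back from $T/\ker\alpha$. So they commute with the central multipliers $\exp(s\phi)$ and descend to the quotients. Hence the map is an isomorphism there.

On each of the other parts the vanishing set is unchanged. One summand of $S^*_{\C_\alpha}$ preserves $w$ and identifies the two algebras. The other raises $w$ by $|\alpha(\phi)|$. So the map is $\pm(1-\vartheta)$, where $\vartheta$ is given by tensoring with the character $\pm\alpha$ that raises $w$. Any $K$-theory class comes from a relatively compact subset and involves finitely many weights. It is therefore killed by a power of $\vartheta$, and $1-\vartheta$ is invertible.
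\end{proof}

Let $X=T/H$ and $R>0$. Up to suspension and Morita equivalence,
\[ \cA_0^{-\infty,R}=\bigoplus_{\chi\in\hat H}C_0(C_\chi),\qquad C_\chi=\{\beta\in\h:d\chi(\beta)\le R|\beta|\}. \]
If $|d\chi|\le R$, then $C_\chi=\h$. Otherwise $C_\chi$ is the complement of an open convex cone. It is then homeomorphic to a closed half-space and has zero $K$-theory. Hence $K^{\le R}_*(T/H)$ is free on the cycles
\[ x_\chi=(T/H\times\h^\perp,\ \C_\chi,\ \phi(\cdot,\eta)=\eta),\qquad|d\chi|\le R. \]

Invariant sections for $x_\chi$ are spinors on $\h^\perp$ with values in $(\C_\chi\otimes U)^H$. On them $D_t$ is the Bott--Dirac operator plus a bounded term. So, up to sign, $Q_U(x_\chi)$ is the class of the representation $(\C_\chi\otimes U)^H$ of $B_U(T/H)=(\End U)^H$. The nonzero ones among these representations form a basis of the $K$-homology of this algebra. Thus $T/H$ is good, and so is every $S^j\wedge T/H_+$.

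Let $X$ be obtained from $X'$ by attaching a cell. For $j\ge1$ apply the five lemma to
\[ \Sigma^{j-1}(X/X')\to\Sigma^jX'_+\to\Sigma^jX_+\to\Sigma^j(X/X')\to\Sigma^{j+1}X'_+. \]
By induction $\Sigma^jX_+$ is good for every finite $X$ and every $j\ge1$. Hence closed $\Spinc$ manifolds are good, and so are all finite complexes.

\subsection{Nonabelian Case}
We reduce to the torus by an analogue of Atiyah's theorem on free actions \cite{At}.

\begin{lemma}\label{free}
Let $Z$ be a closed $G\times K$-manifold on which the compact Lie group $K$ acts freely. Then $Z$ is good for $G\times K$ if and only if $Z/K$ is good for $G$.
\end{lemma}

\begin{proof}
Fix an invariant connection form $\theta$ on $Z\to Z/K$. For a complex $x$ over $Z/K$, put $P=f^*Z$. Define a complex $\lambda x$ on $P\times\kk$ by pulling back $E$ and $\sigma$ and setting
\[ \hat\phi(p,\eta)=\big(\phi,\ \eta-\theta(\phi_Z)\big). \]
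Its $\Spinc$ structure comes from $TM\oplus\kk_\C$, and its vanishing set is $P|_{M^\phi}\times\{0\}$.

Conversely, let $y$ be a complex over $Z$, on a manifold $P$, with map $(\phi,\psi):P\to\g\oplus\kk$. Put $\zeta=\psi+\theta(\phi_Z)$. Define $\lambda'y$ on $(P\times\kk)/K$ by tensoring with the Koszul complex of $\zeta+i\eta\in\kk_\C$ and using the map $\phi$. Its tangent bundle is $TP/K$, and its support is the quotient of the support of $y$.

Both constructions change $|\phi|$ on the support by a bounded factor, and change $w$ by a bounded multiple of $|\phi|$. So they define maps of pro-groups. Changing the orientation conventions on $\kk\oplus\kk$ only tensors them with the invertible class $\pm\det\kk_\C$, and we ignore such factors.

The complex $\lambda'\lambda x$ is the Thom modification of $x$ by $P\times_K\kk_\C$. The complex $\lambda\lambda'y$ lives on $P\times\kk\times\kk$, with Koszul section $\zeta+i\eta$ and map $(\phi,\eta'-\theta(\phi_Z))$. Rotating the pair $(\zeta,\eta')$ to $(-\eta',\zeta)$ is a homotopy with constant support, and it ends at the Thom modification of $y$ by $\kk_\C$. So $\lambda$ is a pro-isomorphism.

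For a $G$-module $U$ we have $B_U(Z)=B_U(Z/K)$. Since $K$ acts freely, the ideals generated by these corners exhaust $C^*(G\times K,Z)$. Each $B_{U_R}(Z)$ is unital, so it lies in one of these ideals. This identifies the two analytic pro-groups.

Give $P\times\kk$ the connection metric of the principal bundle over $W=P\times_K\kk$. On $K$-invariant sections, the operator $D_t$ of $\lambda x$ is then the operator of Lemma \ref{thom} with $\varepsilon'=1$, up to a locally bounded term independent of $t$. Indeed, the component of the vector field along the $K$-orbits is $\eta$, and it supplies the term $\kappa(\eta)$. Hence $Q_U(\lambda x)=Q_U(x)$.
\end{proof}

For a closed $G$-manifold $X$, both $G$ and $T$ act freely on $Z=X\times U(n)$. By the torus case and two applications of Lemma \ref{free}, the space $Z/T=X\times\F$ is good. It follows that $X\wedge\F_+$ is good for every pointed finite complex $X$.

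The projection $X\times\F\to X$ induces epimorphisms of both pro-groups. On the analytic side this follows from the splitting in $KK^G$ and Corollary \ref{ML}. On the geometric side, the proof of Lemma \ref{relhold}(b) joins $(\F,\C)$ to a point through finitely many complexes with $\phi=0$ and compact support. Multiplying these by $x$ lowers $w$ by at most $c|\phi|$, with $c$ independent of $x$. So $x\times\F$ projects to $x$ in $K^{\le R}$ whenever $x\in K^{\le R+c}$.

Consequently $Q$ is a pro-epimorphism for every $X$. Let $C$ be the mapping cone of $\F_+\to S^0$, and consider the cofibre sequence
\[ X\wedge C\to\Sigma X\wedge\F_+\to\Sigma X. \]
The map $Q$ is an epimorphism on the first term and an isomorphism on the second. The second arrow induces an epimorphism. By the four lemma, $Q$ is a monomorphism on the third term. So every suspension is good, and as before this proves Theorem \ref{pro}. \qed

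\section{Proof of the Main Theorems}\label{s:main}

By naturality and retraction we may assume that $X$ is a closed $\Spinc$ manifold. Theorem \ref{pro} and Corollary \ref{ML} identify $\cK_*(X)$ with $\varprojlim K_*^{\le R}(X)$, and show that this tower is Mittag-Leffler.

\begin{proposition}\label{onto}
Every element of $\cK_*(X)$ is the quantization of a cycle of the form described in Theorem \ref{models}.
\end{proposition}

\begin{proof}
First let $G=T$. By Proposition \ref{algebra}(b) and retraction, it suffices to treat a closed stable complex manifold $Y$ on which a subtorus $H$ acts trivially and $T'=T/H$ acts with finite isotropy groups. Split $T=H\times T'$ and identify $\ft'$ with $\h^\perp$. Then $\cK_*(Y)$ is the product, over $\chi\in\hat H$, of copies of the corresponding group for $T'$.

For $T'$ the vanishing set in $\Omega_0$ is $\{\phi=0\}$. By Lemma \ref{Vind} and Theorem \ref{pro}, the group for $T'$ is therefore $K^*_{T'}(Y)$, up to a shift of degree. This is a finitely generated abelian group, because the isotropy groups are finite. It is generated by finitely many cycles $(Y_j\times\h^\perp,E_j,\phi=\eta)$, where $Y_j$ is $Y$ or $Y\times S^1$. Hence every element of $\cK_*(Y)$ is the quantization of a sum
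\begin{equation}\label{model}
\sum_j\sum_{\chi\in\hat H}n_{j\chi}\,(Y_j\times\h^\perp,\ E_j\otimes\C_\chi,\ \phi=\chi+\eta),
\end{equation}
where $\chi$ is regarded as an element of $\h$. This has the required form.

For general $G$, the map $\cK_*(X\times\F)\to\cK_*(X)$ is onto. With $Z=X\times U(n)$, the proof of Lemma \ref{free} gives an isomorphism $\lambda'_T\lambda_G$ from the pro-group of the $T$-space $Z/G$ to that of the $G$-space $X\times\F$. We compute it on a term $x$ of \eqref{model}.

The cycle $\lambda_Gx$ lives on the vector bundle $P\times\h^\perp\times\g$ over a principal $G$-bundle $P\to Y_j$. Its map $\hat\phi$ is affine on the fibres. The constant term lies in the isotropy algebra of $P$, which is isomorphic to $\h$. The linear part is an isomorphism onto a complement of that algebra. So the section $\zeta$ used in $\lambda'_T$ is linear on the fibres and maps them onto $\ft$.

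It follows that $\lambda'_T\lambda_Gx$ is the Thom modification by $\ft_\C$ of a $K$-cycle on the vector bundle $\Gamma=(\ker\zeta)/T$ over $Y'=P/T$. The manifold $\Gamma$ is stable complex, since $T\Gamma\oplus\ft_\C\cong TY_j\oplus\h^\perp\oplus\g_\C$. The isotropy algebras $\g_y\cong\h$ of $Y'$ act on the coefficient bundle by the single weight $\chi$. Let $\chi(y)\in\g_y$ be dual to this weight.

On $\Gamma_y$ the map $\phi$ is the sum of an element of $\g_y$ and a linear isomorphism onto a complement of $\g_y$. Changing $\phi$ by elements of $\g_y$ does not move the vanishing set, which is the zero section. So after a homotopy we have $\Gamma_y=\g_y^\perp$ and $\phi=\chi(y)+\gamma$.

Finally $|\chi(y)|$ is comparable with $|\chi|$, uniformly on the compact manifold $Y'$. So $\phi$ is proper on the sum of these cycles, and their levels tend to infinity. This sum therefore represents the image of \eqref{model} in every $K^{\le R}$.
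\end{proof}

\begin{lemma}\label{AR}
For every $R$ there is $R'>R$ with the following property. If a class in $K_*^{>R'}(X)$ vanishes in $K_*^c(X)$, then it vanishes in $K_*^{>R}(X)$.
\end{lemma}

\begin{proof}
Choose $R'$ so that the image of $K^{\le R'}\to K^{\le R}$ equals the image of the inverse limit. By Proposition \ref{onto}, each element of the limit is given by a $K$-cycle. Its class in $K^{\le R}$ is that of a finite partial sum, and so comes from $K^c$. A class as in the statement is $\partial z$ for some $z\in K^{\le R'}$, by Corollary \ref{exact}(a). The image of $z$ in $K^{\le R}$ comes from $K^c$, so it is killed by $\partial$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{models}]
In view of Proposition \ref{onto}, it remains to show that $Q$ is injective. Let $Q(x)=0$. Then $x$ vanishes in every $K^{\le R}_*(X)$.

Choose $R_1<R_2<\cdots$ tending to infinity, so that Lemma \ref{AR} holds for each pair $(R_n,R_{n+1})$. By Lemma \ref{local} we may write $x=\sum_{n\ge0}x_n$, where each $x_n$ has compact vanishing set and has level $>R_n$ for $n\ge1$.

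For $n\ge1$, the partial sum $x_0+\dots+x_{n-1}$ vanishes in $K^{\le R_n}$. By Corollary \ref{exact}(a) and Proposition \ref{honest}(a), it is equal in $K^c$ to a $K$-cycle $y_n$ of level $>R_n$ with compact vanishing set. Put $y_0=\emptyset$ and
\[ z_n=y_n+x_n-y_{n+1}. \]
Then $z_n=0$ in $K^c$. For $n\ge2$ the cycle $z_n$ has level $>R_n$, so it vanishes in $K^{>R_{n-1}}$ by Lemma \ref{AR}. Proposition \ref{honest}(b) gives $z_n\sim_{R_{n-1}}0$ for $n\ge2$, and also $z_0\sim0$ and $z_1\sim0$. By Lemma \ref{swindle},
\[ x\sim x+\sum_{n\ge1}(y_n-y_n)=\sum_{n\ge0}z_n\sim0.\qedhere \]
\end{proof}

\begin{thebibliography}{BOSW}

\bibitem[AHJM]{AHJM} J.~F. Adams, J.-P. Haeberly, S. Jackowski and J.~P. May, \emph{A generalization of the Atiyah--Segal completion theorem}, Topology 27 (1988), 1--6.

\bibitem[At]{At} M.~F. Atiyah, \emph{Elliptic operators and compact groups}, Lecture Notes in Math. 401, Springer, 1974.

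\bibitem[BD]{BD} P. Baum and R.~G. Douglas, \emph{$K$-homology and index theory}, Proc. Sympos. Pure Math. 38, Part 1 (1982).

\bibitem[BOSW]{BOSW} P. Baum, H. Oyono-Oyono, T. Schick and M. Walter, \emph{Equivariant geometric $K$-homology for compact Lie group actions}, Abh. Math. Semin. Univ. Hambg. 80 (2010); arXiv:0902.0641.

\bibitem[Br]{Br} M. Braverman, \emph{Index theorem for equivariant Dirac operators on non-compact manifolds}, $K$-Theory 27 (2002); arXiv:math-ph/0011045.

\bibitem[EM]{EM} H. Emerson and R. Meyer, \emph{Bivariant $K$-theory via correspondences}, Adv. Math. 225 (2010).

\bibitem[HG]{HG} N. Higson and E. Guentner, \emph{Group $C^*$-algebras and $K$-theory}, in Noncommutative Geometry, Lecture Notes in Math. 1831, Springer, 2004.

\bibitem[HS]{HS} P. Hochs and Y. Song, \emph{Equivariant indices of $\Spinc$-Dirac operators for proper moment maps}, Duke Math. J. 166 (2017); arXiv:1503.00801.

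\bibitem[Il]{Il} S. Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. 262 (1983); \emph{Restricting the transformation group in equivariant CW complexes}, Osaka J. Math. 27 (1990).

\bibitem[Ja]{Ja} M. Jakob, \emph{A bordism-type description of homology}, Manuscripta Math. 96 (1998).

\bibitem[Ju]{Ju} P. Julg, \emph{Induction holomorphe pour le produit crois\'e d'une $C^*$-alg\`ebre par un groupe de Lie compact}, C. R. Acad. Sci. Paris 294 (1982).

\bibitem[Ka]{Ka} G. Kasparov, \emph{Elliptic and transversally elliptic index theory from the viewpoint of $KK$-theory}, J. Noncommut. Geom. 10 (2016).

\bibitem[LRS]{LRS} Y. Loizides, R. Rodsphon and Y. Song, \emph{A $KK$-theoretic perspective on deformed Dirac operators}, arXiv:1907.06150.

\bibitem[MZ]{MZ} X. Ma and W. Zhang, \emph{Geometric quantization for proper moment maps: the Vergne conjecture}, Acta Math. 212 (2014).

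\bibitem[Pa]{Pa} P.-\'E. Paradan, \emph{Formal geometric quantization II}, Pacific J. Math. 253 (2011).

\bibitem[PV]{PV} P.-\'E. Paradan and M. Vergne, \emph{Witten non abelian localization for equivariant $K$-theory, and the $[Q,R]=0$ theorem}, arXiv:1504.07502.

\bibitem[RS]{RS} J. Rosenberg and C. Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. 55 (1987).

\bibitem[Se1]{Se1} G. Segal, \emph{Equivariant $K$-theory}, Publ. Math. IH\'ES 34 (1968).

\bibitem[Se2]{Se2} G. Segal, \emph{The stable homotopy of complex projective space}, Quart. J. Math. Oxford 24 (1973).

\bibitem[So1]{So1} Y. Song, \emph{Proper maps, bordism, and geometric quantization}, arXiv:1206.5403.

\bibitem[So2]{So2} Y. Song, \emph{A $K$-homological approach to the quantization commutes with reduction problem}, arXiv:1404.4840.

\bibitem[TZ]{TZ} Y. Tian and W. Zhang, \emph{An analytic proof of the geometric quantization conjecture of Guillemin--Sternberg}, Invent. Math. 132 (1998).

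\end{thebibliography}

\end{document}
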